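\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\bfE}{{\mathbf E}}
\newcommand{\bfH}{{\mathbf H}}
\newcommand{\bfe}{{\mathbf e}}
\newcommand{\bfh}{{\mathbf h}}
\newcommand{\bfr}{{\mathbf r}}
\newcommand{\rmd}{{\,\mathrm d}}
\newcommand{\rme}{{\mathrm e}}
\newcommand{\rmi}{{\mathrm i}}
\newcommand{\rot}{{\mathrm{rot}}\,}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A finite Hamiltonian for point electrons in a periodic structure,\\ with an error bound against the Maxwell--Lorentz equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Bloch-mode Hamiltonian of Andr\'e et al.\ allows no moving point electron at finite energy when all modes are kept, and it comes with no error estimate when only a few are kept. We construct a Hamiltonian which couples point electrons to all bands of a periodic structure and is finite. Its dynamics exists for all times, conserves both energy and axial momentum, and excludes self-acceleration. For a magnetically guided beam with small gain parameter $\eps$, and for almost every beam velocity, we prove that it reproduces the Maxwell--Lorentz dynamics with relative error $O(\eps\ln^2 b)$ over any fixed number of gain times, trapping included. The charge radius $b$ may be far below the distance between electrons. Discarding the high bands costs an exponentially small error, and the large-signal equations of the traveling wave tube follow as a limit theorem.
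\newline
PACS numbers: 84.40.Fe (microwave tubes), 52.40.Mj (particle beam interaction in plasmas), 45.20.Jj (Lagrangian and Hamiltonian mechanics)
\newline
Keywords: wave-particle interaction, traveling wave tube, space harmonics, Maxwell--Lorentz equations, averaging
\end{abstract}

\maketitle

Two kinds of Hamiltonian are available for an electron beam in a periodic slow-wave structure. The first keeps the whole field. Andr\'e, Bernardi, Ryskin, Doveil and Elskens \cite{Andre13} expanded the divergence-free field on Bloch modes, following Kuznetsov \cite{Kuznetsov80}, and coupled it to point electrons whose electrostatic self-energy is removed. This Hamiltonian is positive, but it is only formal, because the divergence-free field of a moving point charge also has infinite energy. The second kind keeps one band or a few waves. It is finite, and it conserves a momentum when each mode has a single wavenumber \cite{Minenna18}. It agrees well with measurements \cite{Minenna19}, and it underlies the classical theories of gain and saturation \cite{Pierce50,Nordsieck53,Bonifacio89}. However, it omits infinitely many modes, some of which resonate with the beam, and the effect of this omission is not controlled.

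A conserved energy does not tell how close a model is to electrodynamics, and the known results leave this question open. Self-consistent wave-particle Hamiltonians have been derived for Langmuir waves \cite{Mynick78,Tennyson94,Antoni98} and, at the level of Poisson brackets, for an electromagnetic plane wave \cite{Bachelard08}. Their kinetic limit is proved \cite{Firpo98}, but that proof starts from the reduced model. Averaging theorems on the long time scale exist for an electron in a prescribed wave \cite{Ellison13}. Mean-field theorems for rigid charges in free space \cite{Golse12,Lazarovici16} lead to Vlasov--Maxwell equations on fixed time intervals, whereas the gain time of a weak beam diverges. We know of no error bound linking the Maxwell--Lorentz equations in a slow-wave structure to a reduced nonlinear model.

We supply both a finite Hamiltonian and such a bound. All bands are kept, but each mode is coupled through the one space harmonic, if any, which travels with the beam. Slow harmonics are evanescent inside the beam tunnel, as is classical \cite{Pierce50}, and we show that this makes the sum over all modes converge for point electrons. The Hamiltonian is given in (\ref{eq:H}) and the error bound in (\ref{eq:main}). The bound accounts for space charge, radiation reaction, and the reflection of all frequencies by the walls.

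We take the speed of light, the vacuum permittivity and the electron mass equal to $1$, and the period equal to $2\pi$. Write $\bfr=(x,y)$ with $y\in\mathbb R^2$. The structure is a connected domain, periodic in $x$ and bounded in $y$, with perfectly conducting Lipschitz walls. It may hold lossless materials, with periodic real $\epsilon_{\rm r},\mu_{\rm r}$ bounded above and below by positive constants. It contains an empty tunnel $|y|<R_1$. As usual, a strong guiding magnetic field is modeled by holding each of the $N$ electrons on a line $y=y_j$, with $|y_j|\le R_0<R_1$. Its momentum is $p_j$, and $\gamma_j=(1+p_j^2)^{1/2}$, $v_j=p_j/\gamma_j$. We set $\rho=\min(1,R_1-R_0)/10$ and fix a smooth $\chi(y)$, equal to $1$ for $|y|\le R_0+4\rho$ and to $0$ for $|y|\ge R_0+5\rho$.

Let $F=e(\bfE,\bfH)$, where $e$ is the electron charge, and let $\bfe$ be the unit six-vector selecting $E_x$. The operator $M(\bfE,\bfH)=\rmi(\epsilon_{\rm r}^{-1}\rot\bfH,-\mu_{\rm r}^{-1}\rot\bfE)$ is self-adjoint for the energy norm $\|\cdot\|$. The Maxwell--Lorentz equations are
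\begin{equation}
(\partial_t+\rmi M)F=-e^2\bfe\sum_jv_jf_b(\bfr-\bfr_j),\qquad
\dot p_j=\bfe\cdot(f_b*F)(\bfr_j),\qquad \dot x_j=v_j,
\label{eq:ML}
\end{equation}
together with the Gauss laws, which they preserve. Here $f_b=b^{-3}f(\bfr/b)$ with $b\le\rho$, and $f\ge0$ is smooth, radial, supported in the unit ball and of unit integral. Duhamel's formula gives a unique solution by contraction, and it is global because the source has bounded norm. We denote by $\Pi$ the projector on divergence-free fields, i.e.\ on the orthogonal complement of the pairs $(\nabla\phi,\nabla\phi')$ with $\phi=0$ on the walls. For such fields we write $\|Z\|_l=\|(1+M^2)^{l/2}Z\|$.

One cannot simply set $b=0$, even after removing the electrostatic self-energy as in \cite{Andre13}. Indeed, let $\psi$ be a smooth, compactly supported, divergence-free field with $\psi(0)=\bfe_x$, and let $\psi_\lambda=\psi(\lambda(\bfr-\bfr_j(t)))$. For large $\lambda$, and while electron $j$ meets no other, Amp\`ere's law gives
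\[
\frac{\rmd}{\rmd t}\int\psi_\lambda\cdot\bfE_\perp=\int(\rot\psi_\lambda\cdot\bfH-v_j\partial_x\psi_\lambda\cdot\bfE_\perp)-ev_j ,
\]
where $\bfE_\perp$ is the divergence-free part of $\bfE$. The $L^2$ norms of $\psi_\lambda$ and $\nabla\psi_\lambda$ are $O(\lambda^{-1/2})$. If the field Hamiltonian of \cite{Andre13} stays bounded, integrating in time and letting $\lambda\to\infty$ shows that $x_j$ is constant. This is the familiar infinite electromagnetic mass \cite{Spohn04}. We therefore take (\ref{eq:ML}), with small $b>0$, as the theory to be reproduced.

For each Floquet wavenumber $\beta\in[0,1)$, the operator $M$ on divergence-free fields has compact resolvent, by Weber's theorem that fields with square-integrable curl and divergence and metallic boundary conditions embed compactly in $L^2$ \cite{Weber80}. Let $F_{s\beta}$ be its eigenfields, orthonormal on one cell. Their frequencies $\Omega_{s\beta}$ have both signs, and complex conjugation reverses $\beta$ and $\Omega$. Any divergence-free field reads $Z=\sum_s\int_0^1Z_{s\beta}F_{s\beta}\rmd\beta$, with $\|Z\|^2=\sum_s\int_0^1|Z_{s\beta}|^2\rmd\beta$. In the tunnel,
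\[
F_{s\beta}=\sum_{k\in\beta+\mathbb Z}\Phi_{sk}(y)\rme^{\rmi kx},\qquad g_{sk}:=\bfe\cdot\Phi_{sk}.
\]
We extend $F_{sk}$, $\Omega_{sk}$ and $Z_{sk}$ periodically to $k\in\mathbb R$, and often drop the indices.

Fix $u<1$ and let $\cD=\{|\Omega|\le u|k|\}\cup\{|k|+|\Omega|\le1\}$. Our basic estimate is that, for every derivative $\partial$ in $y$ of any order, including zero,
\begin{equation}
\sum_{s:\,(k,\Omega_{sk})\in\cD}\ \sup_{|y|\le R_0+5\rho}\left(|\partial\Phi_{sk}|^2+\frac{|\partial g_{sk}|^2}{(|k|+|\Omega_{sk}|)^2}\right)\le C\rme^{-c|k|}.
\label{eq:evan}
\end{equation}
To prove it, note that $\Delta_y\Phi=q^2\Phi$ in the tunnel, with $q^2=k^2-\Omega^2$. Let $w(y)\ge0$ be a smooth radial function of unit integral, supported in $|y|\le\rho$. The mean value formula for this equation gives $w*\Phi=\hat w\,\Phi$, where $\hat w=\int w(y)I_0(q|y|)\rmd^2y$ and $I_0$ is the modified Bessel function. On $\cD$ we have $\hat w\ge c\,\rme^{c|k|}$. Thus
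\[
\partial\Phi_{sk}(y)=\frac1{2\pi\hat w}\int_{\rm cell}\partial w(y-y')\rme^{-\rmi kx}F_{sk}(x,y')\rmd x\rmd^2y',
\]
and Bessel's inequality bounds $\sum_s|\partial\Phi_{sk}(y)|^2$ by $C\rme^{-c|k|}$.

For $g$, write $\partial w(y-\cdot)\,\bfe_x=\rot\bfh$, where $\bfh$ is the two-dimensional Biot--Savart field, bounded and independent of $x$. An integration by parts leaves no boundary term, by the metallic and Floquet conditions, so that
\[
\int_{\rm cell}\rme^{-\rmi kx}\rot\bfh\cdot\bfE_{sk}
=\rmi\int_{\rm cell}\rme^{-\rmi kx}\left[\Omega\,\bfh\cdot\mu_{\rm r}\bfH_{sk}+k(\bfe_x\times\bfh)\cdot\bfE_{sk}\right].
\]
We divide by $|k|+|\Omega|$ and use Bessel's inequality again. Finally, integrating these pointwise bounds over $y$ and applying Sobolev's embedding moves the supremum inside the sum. This proves (\ref{eq:evan}), with no assumption on gaps or band crossings.

Now choose a beam velocity $0<v<1$, with momentum $p_0$ and Lorentz factor $\gamma_0$. Define the detuning and the synchronous set by
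\begin{equation}
D=\Omega-vk,\qquad
\cS=\{(s,k):\ k>0,\ |D|<\kappa\min(k,1)\},\qquad\kappa=\tfrac12\min(v,1-v).
\end{equation}
On $\cS$ we have $vk/2<\Omega<uk$, with $u=(1+v)/2$. The detunings of two harmonics of one mode differ by at least $v\ge2\kappa$, so each mode appears at most once in $\cS$. We write $\int_\cS$ for the sum over $s$ and integral over $k$, and $G_{sk}$ for the supremum of $|g_{sk}|$ over $|y|\le R_0+5\rho$. By (\ref{eq:evan}), the sum of $G_{sk}^2$ over synchronous $s$ is at most $Ck^2\rme^{-ck}$.

The proposed Hamiltonian has conjugate pairs $(x_j,p_j)$ and complex amplitudes $a_{sk}$ obeying $\rmi\dot a=\delta\cH/\delta a^*$:
\begin{equation}
\cH=\sum_j\sqrt{1+p_j^2}+\int_\cS\Omega|a|^2
+2e\sum_j\Re\int_\cS\frac{\rmi\sqrt\Omega}{k}\,g(y_j)\,a\,\rme^{\rmi kx_j}.
\label{eq:H}
\end{equation}
It has the wave-particle form of \cite{Mynick78,Tennyson94,Antoni98}, and contains neither a form factor nor a frequency cutoff. With $\alpha=e\sqrt\Omega\,a$ and $B=\sum_jg^*(y_j)\rme^{-\rmi kx_j}$, its equations are
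\begin{equation}
\dot x_j=v_j,\qquad \dot p_j=\cE(\bfr_j),\qquad
\dot\alpha=-\rmi\Omega\alpha-e^2\frac\Omega kB,\qquad
\cE:=2\Re\int_\cS\alpha\,g\,\rme^{\rmi kx}.
\label{eq:red}
\end{equation}
By (\ref{eq:evan}), $(\Omega/k)B$ is a smooth function of the $x_j$ with values in $L^2(\cS)$, bounded with all its derivatives. The same holds for $\cE$ as a linear form in $\alpha$. Duhamel's formula gives a unique local solution for $\alpha(0)\in L^2(\cS)$. It is global, since $\|\alpha\|$ grows at most linearly.

Completing the square gives
\[
\cH=\sum_j\gamma_j+\int_\cS\Big|\sqrt\Omega\,a-\frac{\rmi eB}k\Big|^2-e^2\int_\cS\frac{|B|^2}{k^2}.
\]
The last integral is at most $N^2\int_\cS G^2/k^2\le CN^2$. Differentiation along (\ref{eq:red}) shows that $\cH$ is constant. It also gives $\sum_j\dot p_j=2\Re\int_\cS\alpha B^*=-\frac{\rmd}{\rmd t}\int_\cS k|a|^2$. \emph{Hence the dynamics of (\ref{eq:H}) exists for all times, conserves energy, and satisfies}
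\begin{equation}
\sum_jp_j+\int_\cS k|a|^2=\text{constant},\qquad\sum_j\gamma_j(t)\le\cH+Ce^2N^2 .
\label{eq:cons}
\end{equation}
The second relation rules out runaway solutions. Since $k>0$, the first shows that without an initial wave the total electron momentum never exceeds its initial value.

To compare (\ref{eq:red}) with (\ref{eq:ML}), we need one condition on $v$: for some $C_v$ and all $\delta>0$,
\begin{equation}
\int_{\cS,\ |D|<\delta}(1+k)^2G^2\le C_v\,\delta .
\label{eq:R}
\end{equation}
It fails, for instance, when a coupled band is tangent to the beam line, but it holds for almost every $v$ in every structure. To see this, fix $u<1$ and consider $v\le2u-1$. For $l\in\mathbb Z$, restrict the measure $\sum_s(1+k)^2G^2\rmd k$ to $2^l\le k<2^{l+1}$, $0<\Omega\le uk$, and let $m_l$ be its image under the phase velocity $\Omega/k$. By (\ref{eq:evan}), its mass is $|m_l|\le C2^{3l}\exp(-c2^l)$. The left side of (\ref{eq:R}) is at most $2\delta\sum_l2^{-l}m_l^\sharp(v)$, where $m_l^\sharp$ is the Hardy--Littlewood maximal function. The set where $2^{-l}m_l^\sharp>2^{-|l|}$ has measure at most $C2^{|l|-l}|m_l|$, which is summable in $l$. By the Borel--Cantelli lemma, the series converges for almost every $v$.

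We also need the near field of an electron. A unit point charge moving uniformly with momentum $p$ carries the field
\[
C_p=\frac{(\gamma\,\bfr,\ p\,\bfe_x\times\bfr)}{4\pi\zeta^3},\qquad\zeta^2=|y|^2+\gamma^2x^2 .
\]
Let $\Psi_p=\chi_0C_p$, where $\chi_0$ is smooth, radial, equal to $1$ near the origin and supported in $|\bfr|\le\rho$. Subtracting the comoving field is a standard step for rigid charges \cite{Kunze00,Spohn04}, and we write
\begin{equation}
F=e^2\sum_j(f_b*\Psi_{p_j})(\bfr-\bfr_j)+Z .
\label{eq:split}
\end{equation}

The parameters of the beam are
\[
\eps=|e|\sqrt N,\qquad\nu=\eps N,\qquad\Lambda=\ln(1/b).
\]
For a beam of length $1/\eps$, $\nu$ is the number of electrons per unit length. Since $\eps^3=e^2\nu$ is proportional to the current, $\eps$ is Pierce's gain parameter up to a constant. Given $K$, we assume that
\begin{equation}
b^2\le\eps,\qquad\Lambda\le\eps^{-1/5},\qquad|x_j(0)|\le K/\eps,\qquad|p_j(0)-p_0|\le K\eps .
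\label{eq:hyp1}
\end{equation}
We assume that \emph{each cylinder parallel to $x$, of unit length and radius $r\ge b$, initially contains at most $K\nu r^2$ electrons.} This allows $b$ of order $\nu^{-1/2}$, well below the mean distance $\nu^{-1/3}$ between electrons. The input wave is required to satisfy
\begin{equation}
\alpha(0)=0\ \text{ for }k>K,\qquad\|(1+|D|/\eps)\,\alpha(0)\|_{L^2(\cS)}\le K\eps^{3/2}.
\label{eq:hyp2}
\end{equation}
This includes packets of length $1/\eps$ and strength $\eps^2$, which is the order of magnitude at which electrons are trapped.

Let $(\bar x_j,\bar p_j,\alpha)$ solve (\ref{eq:red}), and let $W=2\Re\int_\cS\alpha F_{sk}$ be its field. Let $(x_j,p_j,F)$ solve (\ref{eq:ML}) with the same initial electrons, with $\Pi Z(0)=W(0)$, and with $(1-\Pi)F(0)$ the electrostatic field of the charges between grounded walls. Denote by $\langle c_j\rangle=(N^{-1}\sum_j|c_j|^2)^{1/2}$ the root mean square over electrons, and set
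\[
\eta(t)=\langle x_j-\bar x_j\rangle+\eps^{-1}\langle p_j-\bar p_j\rangle .
\]
Our main result is the following. \emph{For every $v$ satisfying (\ref{eq:R}) and all $K,T>0$, there are $C$ and $\eps_0>0$, independent of $N$ and $b$, such that under these assumptions and for $\eps\le\eps_0$,}
\begin{equation}
\eta(t)+\eps^{-3/2}\|\Pi Z(t)-W(t)\|\le C\eps\Lambda^2\qquad\text{for }0\le t\le T/\eps .
\label{eq:main}
\end{equation}
Each quantity is measured here in units of its natural size. In the proof, $\lesssim$ hides constants independent of $\eps$, $N$ and $b$, and $H^l$ denotes the Sobolev spaces of $\mathbb R^3$.

We begin with an operator which filters space harmonics. For a real function $m(k,\Omega)$ and a divergence-free $Z$, let
\[
\cT_mZ=\chi(y)\sum_s\int_{\mathbb R}m(k,\Omega_{sk})Z_{sk}\Phi_{sk}(y)\rme^{\rmi kx}\rmd k .
\]
Its adjoint $\cT_m^\dagger$ will act only on sources $\sigma$ supported inside the region where $\chi=1$. There $\cT_1Z=Z$, so $\cT_1^\dagger\sigma=\Pi\sigma$. Each harmonic solves the vacuum eigenvalue equation in the tunnel, whence $M\cT_m^\dagger\sigma=\cT_m^\dagger M\sigma$ and
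\begin{equation}
\rmi M\cT_m^\dagger\sigma-v\cT_m^\dagger\partial_x\sigma=\cT_m^\dagger(\rmi M-v\partial_x)\sigma=\rmi\cT_{mD}^\dagger\sigma .
\label{eq:comm}
\end{equation}
On divergence-free fields $M^2=-\Delta$ in the tunnel. Interior regularity then gives $\|\chi Z\|_{H^l}\lesssim\|Z\|_l$, and we also have $\|\Pi\sigma\|_l\lesssim\|\sigma\|_{H^l}$. Both hold for integer $l\ge0$ and, by interpolation, for $l=1/2$.

For bounded $m$ and integer $l\ge0$,
\begin{equation}
\|\cT_mZ\|_{H^l}\lesssim\|Z\|_{l+1},\qquad\|\cT_m^\dagger\sigma\|_l\lesssim\|\sigma\|_{H^{l+1}} .
\label{eq:op1}
\end{equation}
Indeed, the Fourier component $k$ of $\cT_mZ$ is one harmonic of $\chi\,m(k,M)Z_\beta$, where $Z_\beta$ is the Bloch component of $Z$ with $\beta=k$ modulo $1$. By interior regularity on the cell, its $H^l$ norm is $\lesssim(1+|k|)^{-1}\|Z_\beta\|_{l+1}$, and the square of this is integrable in $k$. In the same way $\|\cT_mZ\|_{H^{-1}}\lesssim\|Z\|$. Duality and $M\cT_m^\dagger=\cT_m^\dagger M$ give the second bound.

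If $m$ is supported in $\cD$ and polynomially bounded, (\ref{eq:evan}) and the Cauchy--Schwarz inequality in $s$ give much more. For all $l,l'\ge0$,
\begin{equation}
\|\cT_mZ\|_{H^l}\lesssim\|Z\|_{-l'},\qquad\|\cT_m^\dagger\sigma\|_{l'}\lesssim\|\sigma\|_{H^{-l}} .
\label{eq:op2}
\end{equation}
By the second term of (\ref{eq:evan}), these bounds for $\bfe\cdot\cT_m$ and its adjoint tolerate an extra factor $(|k|+|\Omega|)^{-1}$ in $m$.

We split $1=S+L+R$. Here $S(k,\Omega)$ is the indicator of the synchronous region and of its mirror image under $(k,\Omega)\mapsto(-k,-\Omega)$, and $L$ is the indicator of the rest of $\{|k|+|\Omega|\le1\}$. Where $S=0$, we have $|D|\gtrsim\min(1,|k|+|\Omega|)$. Therefore $R/D$ is bounded, and $L/D$ and $S/k$ are admissible in (\ref{eq:op2}) for the component $\bfe$. With $\bar\varrho=\sum_j\delta_{\bar\bfr_j}$, the reduced field obeys
\begin{equation}
(\partial_t+\rmi M)W=-e^2\cT^\dagger_{S\Omega/k}(\bfe\bar\varrho),\qquad\chi\cE=\bfe\cdot\cT_SW .
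\label{eq:W}
\end{equation}

Three inequalities relate fields to electrons. First, suppose that no slab of unit length holds more than $n$ electrons. Sobolev's embedding on each slab, and duality, give
\begin{equation}
\langle U(\bfr_j)\rangle\lesssim(n/N)^{1/2}\|U\|_{H^2},\qquad
\Big\|\sum_jc_j\delta_{\bfr_j}\Big\|_{H^{-2}}\lesssim(nN)^{1/2}\langle c_j\rangle .
\label{eq:trace1}
\end{equation}
For $n\lesssim\nu$, note that $(n/N)^{1/2}\lesssim\eps^{1/2}$ and $e^2(nN)^{1/2}\lesssim\eps^{5/2}$. Second, if no point lies in the supports of more than $n$ of the functions $U_j$, then
\begin{equation}
\Big\|\sum_jU_j\Big\|^2_{H^l}\lesssim n\sum_j\|U_j\|^2_{H^l}
\label{eq:overlap}
\end{equation}
for integer $l\ge0$ and for $l=1/2$. For $l=1/2$, apply the Cauchy--Schwarz inequality in the seminorm $\iint|U(\bfr)-U(\bfr')|^2|\bfr-\bfr'|^{-4}$.

Third, the $y_j$ are constant, so a ball of radius $r\ge b$ holds $\lesssim Nr^2$ electrons at every time. This implies
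\begin{equation}
\langle(f_b*U)(\bfr_j)\rangle\lesssim\Lambda\|U\|_{H^{1/2}} .
\label{eq:trace2}
\end{equation}
Indeed, a dyadic Fourier piece $U_\lambda$ of $f_b*U$, at wavenumber $1\le\lambda\le1/b$, satisfies $|U_\lambda(\bfr_j)|^2\lesssim\int\lambda^3(1+\lambda|\bfr-\bfr_j|)^{-4}|U_\lambda|^2$. The kernels sum over $j$ to $\lesssim N\lambda$, so each of these $O(\Lambda)$ pieces contributes $\lesssim\|U\|_{H^{1/2}}$. For the remaining wavenumbers, use Jensen's inequality and $\sum_jf_b(\bfr-\bfr_j)\lesssim N/b$.

We now bound the reduced solution. Let $Y(t)=1+\int_0^t\max_j|\bar v_j-v|\rmd t'$. Up to time $t$, a unit slab holds $\lesssim\nu Y$ electrons. Write the source in (\ref{eq:red}) as $e^2(\Omega/k)B=\rme^{-\rmi vkt}J$. By (\ref{eq:op2}) and (\ref{eq:trace1}), $\|J\|\lesssim\eps^{5/2}Y^{1/2}$ and $\|\dot J\|\lesssim\eps^{5/2}Y^{1/2}\dot Y$. In the formula
\[
\rme^{\rmi\Omega t}\alpha(t)=\alpha(0)-\int_0^t\rme^{\rmi Dt'}J\rmd t',
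\]
we integrate by parts where $|D|\ge\delta$. Summing (\ref{eq:R}) over dyadic shells gives $\int_{\cS,|D|\ge\delta}(1+k)^2G^2D^{-2}\lesssim1/\delta$. With (\ref{eq:hyp2}) and the Cauchy--Schwarz inequality, we obtain
\[
|\cE|+|\partial_x\cE|\lesssim\int_\cS(1+k)G|\alpha|\lesssim\eps^2+\eps^{5/2}Y^{1/2}\big(\delta^{1/2}t+\delta^{-1/2}Y\big).
\]
For $\delta=\eps Y$ and $t\le T/\eps$, the right side is $\lesssim\eps^2Y$. Thus $\dot Y\lesssim\eps+\eps^2\int_0^tY$, and Gronwall's lemma gives $Y\lesssim1$. Using (\ref{eq:W}) for the last bound, we conclude that for every $l$
\begin{equation}
|\bar x_j-x_j(0)-vt|\lesssim1,\qquad|\bar p_j-p_0|\lesssim\eps,\qquad
\sup_{|y|\le R_0}|\partial_x\cE|\lesssim\eps^2,\qquad\|W\|_l\lesssim\eps^{3/2}.
\label{eq:apriori}
\end{equation}

We turn to the Maxwell--Lorentz solution, on the largest interval $[0,t_*]\subset[0,T/\eps]$ on which $\eta\le\eps^{1/2}$. At most $N\eta^2\le\nu$ electrons then have $|x_j-\bar x_j|>1$. Hence a unit slab holds $\lesssim\nu$ electrons, for the true configuration, for the reduced one, and for all their linear interpolations. Let $\varrho=\sum_j\delta_{\bfr_j}$, $\varrho_b=f_b*\varrho$ and $\varrho_b'=(\partial_t+v\partial_x)\varrho_b$. Since $f$ is even and $b^2\le\eps$, (\ref{eq:trace1}) gives
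\begin{equation}
e^2\|\varrho_b\|_{H^{-2}}\lesssim\eps^{5/2},\qquad
e^2\|\varrho_b'\|_{H^{-3}}\lesssim\eps^{7/2},\qquad
e^2\|\varrho_b-\bar\varrho\|_{H^{-4}}\lesssim\eps^{5/2}(\eps+\eta).
\label{eq:dens}
\end{equation}

The field $C_p$ solves Maxwell's equations for uniform motion. Therefore
\begin{equation}
\Big(\rmi M-\frac p\gamma\partial_x\Big)\Psi_p=-\frac p\gamma\,\bfe\,\delta_0+\Gamma_p ,
\label{eq:shell}
\end{equation}
where $\Gamma_p$ is smooth, linear in $\nabla\chi_0$ and $C_p$, and supported in the shell where $\nabla\chi_0\ne0$. We omit the index when $p=p_0$. Substituting (\ref{eq:split}) in (\ref{eq:ML}) yields
\begin{align}
(\partial_t+\rmi M)Z&=-e^2(\Gamma*\varrho_b+Q_1+Q_2),\label{eq:Z}\\
Q_1&=\sum_jf_b*(\Gamma_{\bar p_j}-\Gamma)(\bfr-\bfr_j),\nonumber\\
Q_2&=\sum_jf_b*(\Gamma_{p_j}-\Gamma_{\bar p_j}+\dot p_j\,\partial_p\Psi_{p_j})(\bfr-\bfr_j).\nonumber
\end{align}
By (\ref{eq:apriori}) and (\ref{eq:overlap}), $e^2\|Q_1\|_{H^2}\lesssim\eps^{7/2}$.

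A mean square bound allows a few electrons to be very fast, so $Q_2$ must be estimated uniformly in $\gamma$. This is why we use $H^{1/2}$. Direct differentiation gives
\[
|\partial_pC_p|\lesssim|\bfr|\zeta^{-3},\qquad|\nabla\partial_pC_p|\lesssim\gamma|\bfr|\zeta^{-4},
\]
and the same bounds hold for $C_p\,\partial_p(p/\gamma)=\gamma^{-3}C_p$. On a fixed shell we have $\zeta\gtrsim1+\gamma|x|$. After multiplication by a smooth function supported there, these fields have $L^2$ norm $\lesssim\gamma^{-1/2}$ and $H^1$ norm $\lesssim\gamma^{1/2}$. Their $H^{1/2}$ norm is thus bounded independently of $p$. In particular, $\|\Gamma_p-\Gamma_{p'}\|_{H^{1/2}}\lesssim|p-p'|$.

Next, split $\partial_p\Psi_p$ into smooth pieces supported at $|\bfr|\sim1/\lambda$, for dyadic $\lambda\le1/b$, and a core of radius $O(b)$. Since $\partial_pC_p$ is homogeneous of degree $-2$, the piece $\lambda$ has $H^{1/2}$ norm $\lesssim\lambda$. At most $O(N\lambda^{-2})$ of its translates overlap. By (\ref{eq:overlap}), their sum with weights $\dot p_j$ has norm $\lesssim N\langle\dot p_j\rangle$, and convolution with $f_b$ does not increase it. The core has $L^1$ norm $\lesssim b$. After convolution with $f_b$ its $H^{1/2}$ norm is $\lesssim1/b$, so it obeys the same estimate. Altogether,
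\begin{equation}
e^2\|Q_2\|_{H^{1/2}}\lesssim\eps^{7/2}\eta+\eps^2\Lambda\langle\dot p_j\rangle .
\label{eq:Q2}
\end{equation}

The main source $\Gamma*\varrho_b$ in (\ref{eq:Z}) is not small, but its nonsynchronous part only dresses the electrons. For a scalar density $\sigma$ carried by the beam region, define
\begin{equation}
\cK\sigma=\cT^\dagger_{S+L}(\Psi*\sigma)-\rmi\cT^\dagger_{R/D}(\Gamma*\sigma)-\rmi\cT^\dagger_{vL/D-S/k}(\bfe\sigma).
\label{eq:K}
\end{equation}
As $\Psi$ is integrable and $\Gamma$ is smooth, (\ref{eq:op1}) and (\ref{eq:op2}) give $\|\cK\sigma\|_2\lesssim\|\sigma\|_{H^{-3}}$. By (\ref{eq:shell}) and (\ref{eq:comm}),
\[
\cT^\dagger_{S+L}(\Gamma*\sigma)=v\cT^\dagger_{S+L}(\bfe\sigma)+\rmi\cT^\dagger_{(S+L)D}(\Psi*\sigma).
\]
Apply (\ref{eq:comm}) to each term of (\ref{eq:K}), and use this identity with $v=\Omega/k-D/k$. We find
\[
(\partial_t+\rmi M)\cK\varrho_b=\Pi(\Gamma*\varrho_b)-\cT^\dagger_{S\Omega/k}(\bfe\varrho_b)+\cK\varrho_b' .
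\]
The middle term is the source generated by the Hamiltonian (\ref{eq:H}). Comparing with (\ref{eq:W}) and (\ref{eq:Z}), we obtain the exact decomposition
\begin{equation}
\Pi Z=W-e^2\cK\varrho_b+U_1+U_2 ,
\label{eq:dec}
\end{equation}
where $U_1(0)=e^2\cK\varrho_b(0)$, $U_2(0)=0$, and
\begin{align*}
(\partial_t+\rmi M)U_1&=-e^2\cT^\dagger_{S\Omega/k}\big(\bfe(\varrho_b-\bar\varrho)\big)+e^2\cK\varrho_b'-e^2\Pi Q_1,\\
(\partial_t+\rmi M)U_2&=-e^2\Pi Q_2 .
\end{align*}
The free evolution preserves every norm $\|\cdot\|_l$, whatever the reflections on the walls. So (\ref{eq:dens}) and (\ref{eq:Q2}) give
\begin{equation}
e^2\|\cK\varrho_b\|_2+\|U_1\|_2\lesssim\eps^{5/2}\Big(1+\int_0^t\eta\Big),\qquad
\|U_2\|_{1/2}\lesssim\eps^3+\eps\Lambda\sup_{t'\le t}\langle\dot p_j\rangle .
\label{eq:U}
\end{equation}

Two further fields act on the electrons. The first is $(1-\Pi)Z=(\nabla\phi,0)$. It has no magnetic part because the magnetic part of $\Psi_p$ is divergence-free. By Gauss's law, the source of $\phi$ is $-e^2\sum_jf_b*(\nabla\chi_0\cdot\bfE_{p_j})(\bfr-\bfr_j)$, where $\bfE_p$ is the electric part of $C_p$. Let $\phi_1$ be the potential obtained on replacing $p_j$ with $\bar p_j$, and let $\phi_2=\phi-\phi_1$. The shell estimates, (\ref{eq:overlap}), Poincar\'e's inequality and interior regularity give $\|\chi\nabla\phi_1\|_{H^2}\lesssim\eps^{5/2}$ and $\|\chi\nabla\phi_2\|_{H^1}\lesssim\eps^{7/2}\eta$.

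The second is the sum of the near fields in (\ref{eq:split}). For every $p$ we have $|\bfe\cdot C_p|\le1/(4\pi|\bfr|^2)$. The force of electron $i$ on electron $j$, including $i=j$, is thus $\lesssim e^2(b+|y_i-y_j|)^{-2}$, and it vanishes for $|x_i-x_j|>1$. Consider first the $i$ with $|x_i-\bar x_i|\le\Lambda$. By (\ref{eq:apriori}), those acting on $j$ started in a slab of length $O(\Lambda)$. The assumption on cylinders, summed over dyadic radii, bounds their total force by $Ce^2\nu\Lambda^2=C\eps^3\Lambda^2$. The other $i$ number at most $N\eta^2/\Lambda^2$. The symmetric matrix $(b+|y_i-y_j|)^{-2}$ has row sums $\lesssim N\Lambda$, which bound its $\ell^2$ norm. These electrons therefore exert a root mean square force $\lesssim e^2N\Lambda\,(\eta/\Lambda)=\eps^2\eta$.

We now collect the forces. We apply (\ref{eq:trace1}) to $e^2\cK\varrho_b$, $U_1$, $\nabla\phi_1$ and $f_b*W-W$, and (\ref{eq:trace2}) to $U_2$ and $\nabla\phi_2$. The result is
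\[
\langle\dot p_j-\bfe\cdot W(\bfr_j)\rangle\lesssim\eps^3\Lambda^2+\eps^2\eta+\eps^3\int_0^t\eta+\eps\Lambda^2\sup_{t'\le t}\langle\dot p_j\rangle .
\]
Now $\langle\bfe\cdot W(\bfr_j)\rangle\lesssim\eps^2$ and $\eps\Lambda^2\le\eps^{3/5}$. For small $\eps$ the last term can be absorbed, which gives $\sup\langle\dot p_j\rangle\lesssim\eps^2$. Hence
\begin{equation}
\langle\dot p_j-\bfe\cdot W(\bfr_j)\rangle\lesssim\eps^3\Lambda^2+\eps^2\eta+\eps^3\int_0^t\eta .
\label{eq:force}
\end{equation}

The force $\bfe\cdot W$ still differs from $\cE$ by the nonsynchronous harmonics of the amplified wave. These are as large as $\cE$, but they oscillate. Let $\Theta=\rmi\bfe\cdot\cT_{(1-S)/D}W$. From (\ref{eq:op1}), (\ref{eq:op2}), (\ref{eq:W}) and (\ref{eq:apriori}), $\|\Theta\|_{H^3}\lesssim\eps^{3/2}$ and
\[
(\partial_t+v\partial_x)\Theta=\chi(\bfe\cdot W-\cE)+\Theta',\qquad\|\Theta'\|_{H^2}\lesssim\eps^{5/2},
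\]
where $\Theta'$ comes from the source of $W$. Along a true trajectory,
\[
\bfe\cdot W(\bfr_j)=\cE(\bfr_j)+\frac{\rmd}{\rmd t}\Theta(\bfr_j)-\Theta'(\bfr_j)-(v_j-v)\partial_x\Theta(\bfr_j).
\]
By (\ref{eq:trace1}), $\langle\Theta(\bfr_j)\rangle\lesssim\eps^2$ and $\langle\Theta'(\bfr_j)\rangle\lesssim\eps^3$. In the last term we split $v_j-v$ into $\bar v_j-v$ and $v_j-\bar v_j$. Since $\sup|\partial_x\Theta|\lesssim\eps^{3/2}$, its root mean square is $\lesssim\eps^3+\eps^{5/2}\eta\lesssim\eps^3$. Finally, $|\cE(\bfr_j)-\cE(\bar\bfr_j)|\lesssim\eps^2|x_j-\bar x_j|$ by (\ref{eq:apriori}).

Integrating (\ref{eq:force}) in time now gives $\langle p_j-\bar p_j\rangle\lesssim\eps^2\Lambda^2+\eps^2\int_0^t\eta$. Also $\langle x_j-\bar x_j\rangle\le\eps\int_0^t\eta$. Thus $\eta\lesssim\eps\Lambda^2+\eps\int_0^t\eta$, and Gronwall's lemma yields $\eta\lesssim\eps\Lambda^2\le\eps^{3/5}$. For small $\eps$ this is strictly below $\eps^{1/2}$, so $t_*=T/\eps$ by continuity. Inserting the bound on $\eta$ in (\ref{eq:U}) and (\ref{eq:dec}) gives the bound on the field. This completes the proof of (\ref{eq:main}).

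The same estimates tell how many modes are needed. Let $(\tilde x_j,\tilde p_j,\tilde\alpha)$ have the same initial data as the reduced solution, with $|\tilde x_j-x_j(0)-vt|\lesssim1$. Suppose that it satisfies the three equations (\ref{eq:red}) up to defects $d_1,d_2,d_3$ such that, for $t\le T/\eps$,
\[
\langle d_1\rangle\le\eps\omega,\qquad\langle d_2\rangle\le\eps^2\omega,\qquad\Big\|\int_0^t\rme^{\rmi\Omega t'}d_3\rmd t'\Big\|\le\eps^{3/2}\omega .
\]
Let $\tilde\eta$ be its distance to the reduced solution, defined like $\eta$. By (\ref{eq:op2}) and (\ref{eq:trace1}), $\|\tilde\alpha-\alpha\|\lesssim\eps^{3/2}\omega+\eps^{5/2}\int_0^t\tilde\eta$. By (\ref{eq:apriori}), the forces differ in root mean square by $\lesssim\eps^2(\omega+\tilde\eta)+\eps^{1/2}\|\tilde\alpha-\alpha\|$. Gronwall's lemma gives
\begin{equation}
\tilde\eta+\eps^{-3/2}\|\tilde\alpha-\alpha\|\lesssim\omega .
\label{eq:stab}
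\end{equation}

First, remove from (\ref{eq:H}) all modes with $\Omega>\Omega_{\rm c}$, where $\Omega_{\rm c}\ge K$. The truncated dynamics obeys (\ref{eq:apriori}), by the same proof. Its only defect is the source of the removed modes, whose norm is $\lesssim\eps^{5/2}\rme^{-c\Omega_{\rm c}}$ by (\ref{eq:evan}) and (\ref{eq:trace1}). \emph{Hence the truncated Hamiltonian reproduces the Maxwell--Lorentz dynamics, in the sense of (\ref{eq:main}), with error}
\begin{equation}
C\big(\eps\Lambda^2+\rme^{-c\Omega_{\rm c}}\big).
\label{eq:trunc}
\end{equation}
A cutoff of order $\ln(1/\eps)$ thus retains the full accuracy.

Second, a single band suffices when one wave is amplified. Suppose that $vk_0>0$ is a simple eigenfrequency at wavenumber $k_0$, on a band $s_0$ with group velocity $v_{\rm g}$ and coupling $g_0=g_{s_0k_0}$. Suppose also that $nvk_0$ is not an eigenfrequency at $nk_0$ for any integer $n\ge2$. After removal of the Floquet phase, $M$ depends on $k$ through a bounded linear term. Its spectrum is therefore continuous in $k$, and the band $s_0$ is smooth near $k_0$.

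Take $p_j(0)=p_0$, and draw the $(\eps x_j(0),y_j)$ independently from a smooth, compactly supported probability density $n_0(X,y)$. Let $\eps\to0$ under (\ref{eq:hyp1}), with $\nu b^2/\ln N\to\infty$. Chernoff's bound, applied to a covering by polynomially many cylinders, shows that the assumption on cylinders holds with probability tending to $1$. The input is $\alpha(0)=\eps\hat A((k-k_0)/\eps,0)$ on band $s_0$, with $\hat A(\cdot,0)$ smooth and compactly supported. Our convention is $A(X,\tau)=\int\hat A(q,\tau)\rme^{\rmi qX}\rmd q$.

The large-signal equations \cite{Nordsieck53}, in their form with slippage \cite{Bonifacio89}, govern $A$ and a displacement $\xi(\tau,X,y,\theta)$ which starts from $\xi=\partial_\tau\xi=0$:
\begin{equation}
\begin{aligned}
\partial_\tau^2\xi&=2\gamma_0^{-3}\,\Re\big[g_0(y)A\,\rme^{\rmi(\theta+k_0\xi)}\big],\\
\big(\partial_\tau+(v_{\rm g}-v)\partial_X\big)A&=-v\int\rmd^2y\int_0^{2\pi}\rmd\theta\ n_0\,g_0^*\,\rme^{-\rmi(\theta+k_0\xi)} .
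\end{aligned}
\label{eq:Nord}
\end{equation}
Picard iteration along characteristics gives a smooth solution. It is global, because the source of $A$ is bounded and the differentiated equations are linear in the highest derivatives. That source has compact support in $X$, so $\hat A$ decays rapidly. With $\xi_j=\xi(\eps t,\eps x_j(0),y_j,k_0x_j(0))$, set
\begin{equation}
\tilde x_j=x_j(0)+vt+\xi_j,\qquad\tilde p_j=p_0+\eps\gamma_0^3\partial_\tau\xi_j,\qquad
\tilde\alpha=\eps\,\rme^{-\rmi vkt}\hat A\Big(\frac{k-k_0}\eps,\eps t\Big).
\label{eq:ansatz}
\end{equation}
Here $\tilde\alpha$ is restricted to band $s_0$ and to a fixed neighborhood of $k_0$. Taylor expansion gives $d_1=O(\eps^2)$ and $d_2=O(\eps^3)$.

To estimate $d_3$, note that the source is a sum of independent terms. Its fluctuation has expected norm $\lesssim\eps^2N^{-1/2}=\eps^{5/2}\nu^{-1/2}$, which contributes $O(\nu^{-1/2})$ to $\omega$ in probability. Expanding $\rme^{-\rmi k\xi}=\sum_nc_n\rme^{\rmi n\theta}$, we write its mean as $\eps^2(\Omega/k)\rme^{-\rmi vkt}\sum_nB_n$, with
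\[
B_n=\int n_0\,g^*c_n\,\rme^{-\rmi(k-nk_0)X/\eps}\rmd X\rmd^2y,\qquad
|B_n|+|\partial_\tau B_n|\lesssim\frac{(1+k)^5G}{(1+n^2)\big(1+|k-nk_0|^2/\eps^2\big)} .
\]
The bound follows from two integrations by parts in $\theta$ and two in $X$. The term $n$ thus contributes $\lesssim(1+n^2)^{-1}$ to $\omega$, so we may pass to the limit term by term. The region $|k-nk_0|>\sqrt\eps$ contributes $o(1)$.

The remaining region is empty for $n<0$. For $n=0$ it contributes $o(1)$, because $\sum_sG^2\lesssim k^2$. For $n\ge2$, and for $n=1$ with $s\ne s_0$, the detuning is bounded away from zero there, and an integration by parts in $t$ gains a factor $\eps$. For $n=1$ and $s=s_0$, the term cancels $(\partial_t+\rmi\Omega)\tilde\alpha$ to leading order, by the Fourier transform of the second equation in (\ref{eq:Nord}). Thus $\omega\to0$ in probability.

\emph{By (\ref{eq:main}) and (\ref{eq:stab}), the distance between the Maxwell--Lorentz solution and (\ref{eq:ansatz}), measured as in (\ref{eq:main}), tends to zero in probability, uniformly for $t\le T/\eps$.} The same argument applies when (\ref{eq:H}) is restricted to band $s_0$. The reduction to one conjugate pair per pitch advocated in \cite{Andre13} is thereby justified in this regime. Linearizing (\ref{eq:Nord}) gives Pierce's cubic equation,
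\[
\partial_\tau^2\big(\partial_\tau+(v_{\rm g}-v)\partial_X\big)A=2\pi\rmi\,vk_0\gamma_0^{-3}\Big(\int n_0|g_0|^2\rmd^2y\Big)A .
\]

To summarize, the formal Hamiltonian of \cite{Andre13} is replaced here by one which is finite for point electrons and all bands. It conserves momentum as well as energy, and its distance to the Maxwell--Lorentz dynamics is bounded through the nonlinear stage of amplification. Space charge and self-interaction are present in (\ref{eq:ML}), and their effect is proved to lie within the error (\ref{eq:main}). No single-mode or small-signal hypothesis enters that bound, so it also covers several carriers and synchronous harmonics.

The result is not an exact theory of point charges. The Hamiltonian refers to a beam velocity $v$, and its accuracy is proved for a weak beam held on field lines, with constants that depend on $v$ and $T$. Transverse motion, fast-wave devices, the exceptional velocities violating (\ref{eq:R}), and start-up from shot noise, which requires $T$ to grow with $\nu$, are not covered.

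\end{document}
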